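# A maximum-principle proof of the theorem on the XXZ dressed energy in the complex plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulmann, Göhmann and Kozlowski described the curve $\operatorname{Re}\varepsilon=0$, where $\varepsilon$ is the dressed energy of the XXZ chain at $0<\Delta<1$, and bounded $\operatorname{Re}\varepsilon$ in the complex plane. We give a short proof of their full theorem. We write $\operatorname{Re}\varepsilon$ in terms of two translates of one harmonic function on a slit strip and apply the maximum principle. No resolvent kernel, Fourier transform or contour deformation is needed. The argument also improves their lower bounds, and it proves existence and uniqueness of the Fermi point.

## 1. The theorem

Fix $J>0$, $0<\gamma<\pi/2$ and $0<h<4J(1+\cos\gamma)$. Put
$$
\eta=\frac\gamma2,\qquad r=2J\sin\gamma,\qquad \kappa=\frac{\pi}{\pi-\gamma},
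$$
$$
K_s(\lambda)=\frac{\coth(\lambda-is)-\coth(\lambda+is)}{2\pi i}
=\frac{\sin 2s}{\pi(\cosh2\lambda-\cos2s)},
$$
$$
\varepsilon_0(\lambda)=h-2\pi rK_\eta(\lambda),\qquad
\varepsilon_u(\lambda)=h-\frac{\pi r}{\gamma\cosh(\pi\lambda/\gamma)}.
$$
The *dressed energy* $\varepsilon$ and the *Fermi point* $Q>0$ are defined by
$$
\varepsilon(\lambda)=\varepsilon_0(\lambda)-\int_{-Q}^{Q}K_\gamma(\lambda-\mu)\,\varepsilon(\mu)\,d\mu,
\qquad \varepsilon(Q)=0. \tag{1}
$$
Our proof applies to any solution $(Q,\varepsilon)$ of (1). Section 6 shows that there is exactly one.

Equation (1) continues $\varepsilon$ to an $i\pi$-periodic function. In $|\operatorname{Im}\lambda|\le\pi/2$ it is holomorphic except for simple poles at $\pm i\eta$ and cuts along $[-Q,Q]\pm i\gamma$. Away from the poles and cuts we write
$$
\lambda=x+iy,\qquad \varepsilon(\lambda)=u(x,y)+iv(x,y).
$$

**Theorem A** ([1, Theorem 2]).

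**(i)** $u$ is even in $x$ and in $y$.

**(ii)** For $|y|<\eta$ and $x>0$ we have $u_x>0$. For each such $y$, the function $u(\cdot,y)$ has exactly one positive zero $X(y)$, and this zero is simple.

**(iii)** $X$ is smooth, $X(0)=Q$, and $X(y)\sim\sqrt{r(\eta-y)/c}$ as $y\uparrow\eta$, where
$$
c=\kappa\Big\{\frac h2+\int_Q^\infty K_{\kappa\eta}(\kappa\mu)\,\varepsilon(\mu)\,d\mu\Big\}>0 .
$$

**(iv)** $\operatorname{Re}\varepsilon_0<u<\operatorname{Re}\varepsilon_u$ for $|y|<\eta$.

**(v)** $u>0$ for $\eta<|y|\le\pi/2$. Moreover,
$$
u>\begin{cases}
h,& \pi/4+\eta<y<\pi/2,\\
h/2,& \gamma<y<\pi/4+\eta,\\
\min\{h/2,\ h\gamma/(\pi-\gamma)\},& \eta<y<\gamma .
\end{cases}
$$

**(vi)** $v$ is odd in $x$ and in $y$.

**(vii)** $\frac{d}{dy}v(X(y),y)>0$ for $|y|<\eta$. Also $v(X(0),0)=0$, and $v(X(y),y)\sim\sqrt{rc/(\eta-y)}$ as $y\uparrow\eta$.

We prove (v) in the following stronger form.

**Theorem B.** Off the cuts,
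$$
u>\min\Big\{h,\ \frac h2+\frac{h|y|}{\pi-\gamma}\Big\}\quad\text{for }\eta<|y|\le\frac\pi2,
\qquad\qquad
u>h\quad\text{for }\frac\pi4\le|y|\le\frac\pi2 .
$$
The threshold $\pi/4$ cannot be lowered for any admissible $J,\gamma,h$.

### Previous work

Dugave, Göhmann and Kozlowski [2], building on Yang and Yang [3], proved the real-line statements, including existence and uniqueness of $Q$. The latter was extended to the full range of $h$ in [1]. The paper [2] also proves $\operatorname{Re}\varepsilon>h/4$ on the line $\mathbb R-i\gamma+i0$. Theorem A is due to Faulmann, Göhmann and Kozlowski [1]. The subject is taken up again in [4, Appendix C] and [5, Chapter 5], where it enters the low-temperature analysis of the quantum transfer matrix. I know of no proof simpler than that of [1].

That proof develops the resolvent kernels on $\mathbb R$ and on $[-Q,Q]$, using Fourier transforms and Fredholm series. It establishes positivity properties of both kernels and extends them to complex arguments. It also uses bounds on the dressed charge and the root density. Part (v) then requires a contour deformation, another Fourier inversion, an analytic continuation of the resolvent, and separate estimates in three strips, two of them with subcases.

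### What is new

We replace this machinery by one harmonic function $\Phi$, the identity (5) expressing $u$ through $\Phi$, and two short lemmas. Monotonicity reduces to the inequality $m\ge m/2$ for $m=\inf_{x\ge0}\varepsilon'(x)$. The three strips of (v) are treated together, which gives Theorem B. No result of [1–5] is assumed.

Several ingredients have precedents.

- Formula (7) plays the role of Yang and Yang's passage from $[-Q,Q]$ to its complement [3].
- For $n\ge2$, $nh-\Phi(x,n\eta)$ is the usual expression for the dressed energy of an $n$-string (cf. [6]). In effect we make the string length continuous.
- The link between Bethe-ansatz integral equations and potential theory goes back to Gaudin; see [7].
- The concavity argument in (ii) and the Cauchy–Riemann computation in (vii) follow [1].

## 2. Two classical tools

**Minimum principle** (Lindelöf; see [8, Theorem 3.6.9]). *Let $w$ be harmonic and bounded below on a domain $D$ contained in a horizontal strip. Suppose that $\liminf w\ge m$ at all but finitely many boundary points of $D$ in $\mathbb C$. Then $w>m$ throughout $D$, or $w\equiv m$.*

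Nothing is required at infinity or at the exceptional points.

**The Poisson kernel of a strip** (see [9]). For real $x$,
$$
K_s(x)=-\tfrac1\pi\operatorname{Im}\coth(x+is).
$$
So $K_s(x)$ is harmonic in $(x,s)$ off $\{0\}\times\pi\mathbb Z$. It is even in $x$, and it is odd and $\pi$-periodic in $s$. For $0<s<\pi/2$ it is positive, decreases in $x>0$, and has integral $1-2s/\pi$.

It is the Poisson kernel of the strip $0<s<\pi/2$. That is, for bounded measurable $\varphi$, the function $(K_s*\varphi)(x)$ is bounded and harmonic in this strip. Its boundary values are $0$ on $s=\pi/2$, and $\varphi(x)$ on $s=0$ wherever $\varphi$ is continuous.

Finally, the definition of $K_a$ gives
$$
2\operatorname{Re}K_a(x+iy)=K_{y+a}(x)-K_{y-a}(x). \tag{2}
$$

## 3. The potential

Since $\|K_\gamma\|_{L^1}=1-2\gamma/\pi<1$, the linear equation in (1) has a unique continuous solution for given $Q$. By uniqueness, this solution is real and even on $[-Q,Q]$. Hence $\varepsilon(-\lambda)=\varepsilon(\lambda)$ and $\varepsilon(\bar\lambda)=\overline{\varepsilon(\lambda)}$. This proves **(i)** and **(vi)**.

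Let $f=-\varepsilon$ on $[-Q,Q]$ and $f=0$ elsewhere on $\mathbb R$. Since $\varepsilon(\pm Q)=0$, the function $f$ is Lipschitz. Equation (1) reads
$$
\varepsilon=h-2\pi rK_\eta+K_\gamma*f . \tag{3}
$$
In particular, $\varepsilon\to h$ as $|x|\to\infty$, uniformly in $y$. Define
$$
\Phi(x,s)=2\pi rK_s(x)-\big((K_{s-\eta}+K_{s+\eta})*f\big)(x). \tag{4}
$$
This function is even in $x$, and it is odd and $\pi$-periodic in $s$. It is harmonic in the slit strip
$$
\Omega=\big(\mathbb R\times(0,\pi/2)\big)\setminus\big([-Q,Q]\times\{\eta\}\big).
$$
It vanishes on $s=\pi/2$, and on $s=0$ away from the origin.

Subtract the values of (4) at $s=y-\eta$ and $s=y+\eta$. The terms $K_y*f$ cancel, and (2) and (3) give the basic identity
$$
\boxed{\;u(x,y)=h+\tfrac12\Phi(x,y-\eta)-\tfrac12\Phi(x,y+\eta)\;}\qquad(0<y\le\pi/2), \tag{5}
$$
valid off the pole and the cut. In particular,
$$
u(x,\pm\eta)=h-\tfrac12\Phi(x,\gamma)\qquad(x\ne0). \tag{6}
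$$

As $s\to\eta\pm0$, the term $K_{s-\eta}*f$ tends to $\pm f$. By (3), $\Phi$ therefore tends to $h-\varepsilon\mp f$. The limit from above is the bounded Lipschitz function
$$
g=h-\varepsilon-f=\begin{cases}h,&|x|\le Q,\\ h-\varepsilon(x),&|x|>Q,\end{cases}
$$
and the limit from below is $g+2f$.

The strip $\eta<s<\pi/2$ has width $\pi/(2\kappa)$, and $\Phi$ is bounded and harmonic in it. Rescaling the Poisson kernel gives
$$
\Phi(x,\eta+t)=(P_t*g)(x),\qquad P_t(x)=\kappa K_{\kappa t}(\kappa x),\qquad 0<t<\frac\pi2-\eta. \tag{7}
$$
Indeed, both sides are bounded harmonic functions with the same boundary values. Here $P_t>0$ and $\int P_t=1-2t/(\pi-\gamma)$. The line $s=\gamma$ appearing in (6) lies in this strip, because $\gamma<\pi/2$.

## 4. Two lemmas

**Lemma 1.** *We have $u_x>0$ in the half-strip $H=\{x>0,\ |y|<\eta\}$.*

*Proof.* Let $m=\inf_{x\ge0}\varepsilon'(x)$. This is finite by (3), and $m\le\varepsilon'(0)=0$.

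By (7), $-\Phi_x=-P_t*g'$ is bounded and harmonic in the half-strip $\{x>0,\ \eta<s<\pi/2\}$. It vanishes on the left and top sides. On the bottom side, except at $x=Q$, its boundary value $-g'(x)$ is either $0$ or $\varepsilon'(x)$. The minimum principle gives $-\Phi_x\ge m$.

By (6), it follows that $u_x\ge m/2$ on the horizontal sides of $H$. On the vertical side, $u_x=0\ge m/2$. We take the two corners as exceptional points.

To see that $u_x$ is bounded below in $H$, use (2) and (3) to write
$$
u=h-\pi r\big(K_{\eta-y}(x)+K_{\eta+y}(x)\big)+\operatorname{Re}(K_\gamma*f)(x+iy).
$$
Both $K_{\eta\pm y}$ decrease in $x>0$, and the last term has bounded derivative on $|y|\le\eta$.

The minimum principle now gives $u_x\ge m/2$ in $H$. Taking $y=0$ yields $m\ge m/2$, so $m=0$. Thus $u_x\ge0$ in $H$. The inequality is strict because $\varepsilon$ is not constant. ∎

So $\varepsilon$ increases strictly on $[0,\infty)$ and changes sign at $Q$. Consequently
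$$
f=\max(-\varepsilon,0),\qquad f>0\ \text{ on }(-Q,Q),\qquad g\le h. \tag{8}
$$

**Lemma 2.**

*(a) $\Phi>0$ in $\Omega$.*

*(b) $\Phi(x,\eta+t)\le h\max\{0,\ 1-2t/(\pi-\gamma)\}$ for $0<t\le\pi/2$.*

*(c) If $(x,s_1)\in\Omega$, $s_1<s_2<\pi/2$ and $s_1+s_2\ge\pi/2$, then $\Phi(x,s_1)>\Phi(x,s_2)$.*

*Proof.* (a) By (4), $\Phi\ge-2\sup f$ in $\Omega$. Its boundary values are $0$ on the two edges, except at the origin. On the two sides of the slit they are $h$ and $h+2f\ge h$. The minimum principle gives $\Phi>0$.

(b) For $t<\pi/2-\eta$, use (7) and $g\le h$. For $\pi/2-\eta\le t\le\pi/2$, the number $\pi-\eta-t$ lies in $(\eta,\pi/2]$. Then $\Phi(x,\eta+t)=-\Phi(x,\pi-\eta-t)\le0$ by (a).

(c) We reflect in the line $s=y$, where $y=(s_1+s_2)/2\ge\pi/4>\eta$, as in Alexandrov's moving-plane method. Consider
$$
w(x,s)=\Phi(x,s)-\Phi(x,2y-s)\quad\text{on}\quad D=\Omega\cap\{2y-\pi/2<s<y\}.
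$$
On $\overline D$ we have $y\le 2y-s\le\pi/2$. So the subtracted term is harmonic there, and it is less than $h$ by (b). In particular, $w$ is bounded below.

On the upper edge of $D$, $w=0$. On the lower edge the subtracted term vanishes, so $\liminf w\ge0$ by (a). If the slit meets $\overline D$, then $w$ has positive limits on it, since the limits of $\Phi$ there are at least $h$. Otherwise the lower edge lies in $\Omega$, and $w$ is positive on that edge. In both cases the minimum principle gives $w>0$ in $D$. Now take $s=s_1$. ∎

## 5. Proof of Theorems A and B

**Part (ii).** Let $|y|<\eta$. Since $u_x(0,y)=0$, Lemma 1 gives $u_{xx}(0,y)\ge0$, and hence $u_{yy}(0,y)\le0$. Thus $u(0,\cdot)$ is even and concave, so
$$
u(0,y)\le\varepsilon(0)<0.
$$
As $x$ runs from $0$ to $\infty$, $u(x,y)$ increases from this negative value to $h$, with $u_x>0$. It therefore has exactly one positive zero $X(y)$, which is simple.

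**Part (iv).** For $|y|<\eta$,
$$
\operatorname{Re}(\cosh2\lambda-\cos2\gamma)=\cosh 2x\cos 2y-\cos2\gamma>\cos\gamma-\cos2\gamma>0 .
$$
So $\operatorname{Re}K_\gamma>0$ in this strip. By (3) and (8), $u-\operatorname{Re}\varepsilon_0=\operatorname{Re}(K_\gamma*f)>0$.

For the upper bound, note that the even functions $\varepsilon_u$ and $\varepsilon$ have the same residue $ir$ at $i\eta$. Hence $\varepsilon_u-\varepsilon$ is holomorphic and bounded on $|y|\le\eta$. On the edges $y=\pm\eta$, $\cosh(\pi\lambda/\gamma)$ is purely imaginary. There (6) and Lemma 2(a) give
$$
\operatorname{Re}(\varepsilon_u-\varepsilon)=\tfrac12\Phi(x,\gamma)>0.
$$
By the minimum principle, $\operatorname{Re}(\varepsilon_u-\varepsilon)>0$ inside the strip.

**Part (v) and the bounds of Theorem B.** By (i) we may assume $\eta<y\le\pi/2$. If $x+iy$ is not on the cut, then $(x,y-\eta)\in\Omega$. By (5) and Lemma 2(a),(b),
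$$
u(x,y)>h-\tfrac12\Phi(x,\eta+y)\ge\min\Big\{h,\ \frac h2+\frac{hy}{\pi-\gamma}\Big\}.
$$
This is the first bound of Theorem B. It gives $u>h$ for $y\ge\pi/2-\eta$. For $\pi/4\le y<\pi/2-\eta$, the inequality $u>h$ follows from (5) and Lemma 2(c), with $s_1=y-\eta$ and $s_2=y+\eta$.

In particular, $u>h/2$ for $\eta<y\le\pi/2$, and $u>h$ for $\pi/4\le y\le\pi/2$. This contains (v).

**Parts (iii) and (vii).** Clearly $X(0)=Q$ and $v(Q,0)=0$. By (ii) and the implicit function theorem, $X$ is smooth and $X'=-u_y/u_x$. The Cauchy–Riemann equations give
$$
\frac{d}{dy}v(X(y),y)=v_xX'+v_y=\frac{u_y^2+u_x^2}{u_x}>0 .
$$

For the asymptotics, write
$$
\varepsilon(\lambda)=\frac{ir}{\lambda-i\eta}+E(\lambda),
$$
with $E$ holomorphic near $i\eta$. The pole term is purely imaginary on the line $y=\eta$. So (6) and (7) give
$$
\operatorname{Re}E(i\eta)=h-\tfrac12(P_\eta*g)(0)
=h-\frac h2\Big(1-\frac{\gamma}{\pi-\gamma}\Big)+\int_Q^\infty P_\eta(\mu)\,\varepsilon(\mu)\,d\mu=c .
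$$
The integrand is positive, so $c>\kappa h/2>0$.

For each fixed $x>0$, (6) and Lemma 2(b) give $u(x,\eta)>0$. Hence $X(y)<x$ for $y$ close to $\eta$. Thus $X=X(y)\to0$ as $\delta=\eta-y\downarrow0$, and along the curve
$$
i\,v(X,y)=\varepsilon(X+iy)=\frac{r(-\delta+iX)}{X^2+\delta^2}+E(i\eta)+o(1).
$$
Real parts give $r\delta/(X^2+\delta^2)\to c$. Since $\delta^2=o(\delta)$, this means $X\sim\sqrt{r\delta/c}$. Imaginary parts then give
$$
v(X,y)=\big(c+o(1)\big)\frac X\delta+O(1)\sim\sqrt{\frac{rc}{\delta}} .
$$
This completes the proof of Theorem A. ∎

**Sharpness of $\pi/4$ in Theorem B.** For $x>0$ we have $K_s(x)=\frac2\pi\sum_{n\ge1}e^{-2nx}\sin2ns$. Inserting this in (4) gives an expansion $\Phi=\sum_{n\ge1}b_ne^{-2nx}\sin2ns$ for $x>Q$. By Lemma 2(a),
$$
b_1e^{-2x}=\frac4\pi\int_0^{\pi/2}\Phi(x,s)\sin2s\,ds>0 .
$$
By (5),
$$
u=h-b_1\sin\gamma\,\cos2y\;e^{-2x}+O(e^{-4x})\qquad(x\to\infty).
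$$
So for each $0<y<\pi/4$ we have $u<h$ when $x$ is large. ∎

## 6. The Fermi point exists and is unique

Consider the map
$$
T\varphi=\varepsilon_0+K_\gamma*\max(-\varphi,0)
$$
on bounded, continuous, even real functions on $\mathbb R$. The equation $\varphi=T\varphi$ is the familiar zero-temperature form of the thermodynamic Bethe ansatz equation. Since $\|K_\gamma\|_{L^1}<1$, the map $T$ is a contraction in the supremum norm, so it has exactly one fixed point.

*Uniqueness.* If $(Q,\varepsilon)$ solves (1), then $\varepsilon$ is this fixed point, by (3) and (8). By Lemma 1, $Q$ is its only positive zero.

*Existence.* Let $\varepsilon$ be the fixed point and put $f=\max(-\varepsilon,0)$, so that (3) holds. Since $\varepsilon\ge\varepsilon_0$, the function $f$ has compact support. Also $f\not\equiv0$, since otherwise $\varepsilon_0=\varepsilon\ge0$, whereas $\varepsilon_0(0)=h-4J(1+\cos\gamma)<0$.

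By (3), $\varepsilon$ is real-analytic and tends to $h$ at infinity, so it has finitely many real zeros. Hence $f$ and $g=h-\varepsilon-f$ are even and Lipschitz. Off those zeros, $-g'$ is continuous and equals $0$ or $\varepsilon'$.

Together with (3), these are the only properties used to prove (6), (7) and Lemma 1. The zeros of $\varepsilon$ replace $\pm Q$ as exceptional points. So $\varepsilon$ increases strictly on $[0,\infty)$, from a negative value to $h$. Let $Q$ be its positive zero. Then $f=-\varepsilon$ on $[-Q,Q]$ and $f=0$ elsewhere, so (3) is (1). ∎
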